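\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bits}{\{0,1\}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\prMA}{\mathrm{pr}\mathsf{MA}}
\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\searchSAT}{\mathrm{searchSAT}}
\newcommand{\Avoid}{\textnormal{\textsc{Avoid}}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\mix}{\operatorname{mix}}
\newcommand{\poly}{\mathrm{poly}}

\title{Near-Linear Round Lower Bounds for Range Avoidance\\ in the Presence of Near-Maximum Hard Functions}
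\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Je\v{r}\'abek--Korten reduction converts a hard truth table into a solution to Range Avoidance, at the price of many rounds of $\NP$ queries. Ren and Williams identified these rounds as the bottleneck in their circuit lower bound for $\E^{\prMA}/_1$, and asked which hardness assumptions remove them. We answer their two questions for relativizing methods. There is an oracle under which $\E$ requires circuits of size $\Omega(2^m/m)$ almost everywhere, yet solving Range Avoidance or $\searchSAT$ on $n$-input circuits in time $t$ with $R$ rounds requires $(R+1)\log t=\Omega(n)$. This is optimal for $\searchSAT$, and optimal up to a factor $O(\log n)$ for Range Avoidance. For polynomial-time algorithms, the bound survives hardness against circuits whose $\SAT$ gates have $2^{o(m)}$-bit witnesses, whereas $2^{\Omega(m)}$-bit witnesses are known to give a single round.
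\end{abstract}

\tableofcontents

\section{Introduction}

In the Range Avoidance problem ($\Avoid$)~\cite{KKMP21}, the input is a circuit $G:\bits^n\to\bits^{2n}$ and the goal is a string outside its range. Je\v{r}\'abek~\cite{Jer04} and Korten~\cite{Kor21} showed that any sufficiently hard truth table lets us solve $\Avoid$ in $\FP^{\NP}$. Their reduction underlies the near-maximum circuit lower bounds for symmetric exponential time~\cite{CHR24,Li24}, and the recent lower bound of Ren and Williams~\cite{RW26} for $\E^{\prMA}/_1$.

The last of these works makes the \emph{adaptivity} of the reduction a central quantity. Its reconstruction procedure simulates a time-$t$ computation having $R$ rounds of parallel $\NP$ queries, and spends $O(R\log t)$ Merlin--Arthur queries to do so. Since the reduction recovers preimages of $G$ a few bits at a time, it has $R\log t\ge n$. Ren and Williams show that if $\searchSAT$ could be solved in one round (that is, in $\FP^{\NP}_{tt}$), their lower bound would extend to $\MA_\E\cap\mathsf{coMA}_\E$ with $2^{\varepsilon n}$ bits of advice. This would strengthen the Arthur--Merlin lower bound of Chen, Li, and Liang~\cite{CLL25}.

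One round is known to suffice for both $\searchSAT$ and $\Avoid$ if $\E$ is hard for \emph{nondeterministic} circuits~\cite{KvM02,MV05,SU06}. The Merlin--Arthur reconstruction, however, works with \emph{deterministic} circuits. This gap leads to Questions~5.2 and~5.3 of~\cite{RW26}, which ask for the weakest circuit lower bounds that place $\searchSAT$ and $\Avoid$ in $\FP^{\NP}_{tt}$. In particular, does exponential hardness of $\E^{\NP}_{tt}$ against ordinary circuits suffice for $\searchSAT$?

\subsection{Our Results}

We show that relative to an oracle it does not suffice for either problem. Even near-maximum hardness of $\E$ saves almost no rounds. Throughout, $m$ denotes the input length of the hard function, $n$ denotes the number of inputs of an instance, and logarithms are binary.

\begin{theorem}[Main Result]\label{thm:main}
There is an oracle $O$ with the following two properties.
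\begin{enumerate}
\item Some language in $\E^O$ requires $O$-oracle circuits of size $\Omega(2^m/m)$ at every sufficiently large length $m$.
\item Suppose that $t(n)\ge n$ and $R(n)$ are computable, and that $(R(n)+1)\log t(n)\le n/100$ for infinitely many $n$. Then no deterministic algorithm with time $t(n)$ and $R(n)$ rounds of $\NP^O$ queries solves $\Avoid$ on all $O$-oracle circuits with $n$ inputs and size $O(n^2)$. The same holds for $\searchSAT$.
\end{enumerate}
\end{theorem}

Relative to this oracle, $\mathsf{P}=\mathsf{BPP}$, $\MA=\NP$, and $\Avoid\in\FP^{\NP}$, by~\cite{IW97,Kor21}. Nevertheless, polynomial-time algorithms for $\Avoid$ need $\Omega(n/\log n)$ rounds, and one-round algorithms need time $2^{\Omega(n)}$. The quantity $R\log t$ that we bound is the one that governs the reconstruction in~\cite{RW26}. Hence no relativizing substitute for the Je\v{r}\'abek--Korten reduction, based on hardness against ordinary circuits, can bring that quantity down to $o(n)$.

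\paragraph{A threshold for the hardness assumption.}
To locate the weakest assumption that does work, we interpolate between deterministic and nondeterministic circuits. A \emph{$\nu$-circuit} on $m$ inputs may contain $\SAT$ gates, provided that the instances given to those gates have at most $\nu(m)$ variables.

\begin{theorem}\label{thm:threshold}
\leavevmode
\begin{enumerate}
\item For every nondecreasing $\nu(m)=2^{o(m)}$ there is an oracle under which some language in $\E$ requires $\nu$-circuits of size $\Omega(2^m/m)$ almost everywhere, while neither $\Avoid$ nor $\searchSAT$ has a polynomial-time algorithm with $o(n/\log n)$ rounds.
\item Let $\varepsilon>0$ and $\nu(m)=2^{\varepsilon m}$. Under every oracle, the same hardness assumption places both problems in $\FP^{\NP}_{tt}$.
\end{enumerate}
\end{theorem}

The second item is due to Klivans and van Melkebeek~\cite{KvM02}; the first is new. Together they show that, for relativizing methods, there is no gradual tradeoff. Hardness against subexponential nondeterminism leaves the round complexity nearly linear, and hardness against exponential nondeterminism reduces it to one.

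Merlin--Arthur queries do not get around the lower bound.

\begin{corollary}\label{cor:ma}
Under the oracle of Theorem~\ref{thm:main}, neither problem has a polynomial-time algorithm with $o(n/\log n)$ rounds of $\prMA$ queries.
\end{corollary}

\paragraph{What is not proved.}
We do not prove an exponential circuit lower bound for $\prMA_\E$, which is the larger goal of~\cite{RW26}. Our results close off the relativizing versions of one proposed route toward it. They say nothing against routes that avoid an instance-by-instance solution of $\Avoid$, and we do not know whether they extend to algebraic oracles.

\paragraph{Earlier work.}
Wilson~\cite{Wil85} built an oracle under which $\E^{\NP}$ has linear-size circuits, and hence $\Avoid\notin\FP^{\NP}$. Vyas and Williams~\cite{VW23} recast such oracles as query lower bounds for finding a missing string, and Chen, Hu, and Ren~\cite{CHuR25} developed algebrizing versions. These constructions exist in order to make exponential time easy, while we must keep it hard. Korten and Pitassi~\cite{KP24} separated the strong and weak forms of Range Avoidance in the black-box model. Kawachi, Rossman, and Watanabe~\cite{KRW17} proved lower bounds on the number of parallel queries needed by randomized witness-finding algorithms. We know of no earlier lower bound on rounds for an $\Avoid$ algorithm that is given a hard truth table.

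\subsection{Techniques}

The oracle contains a hard function $f$ and a function $G:\bits^n\to\bits^{2n}$ that is zero at all but a few \emph{locations}. The algorithm may read $f$. We must choose $G$ so that the algorithm's output lies in the range of $G$, without letting small circuits use $G$ to compute $f$.

\subsubsection{Why Forcing Is Not Enough}

Wilson's adversary makes each $\NP$ query true whenever some extension of the oracle allows it. At the end it writes the algorithm's output at an untouched location. This destroys hardness, because one of the queries could be ``does $f$ have a small circuit with $G$ gates?''

So some queries that could be made true must be kept false. But writing the output may then turn one of them true, which changes the output and forces us to write again. Worse, the new output may contain a location that we used earlier. Repeating this builds a tree of pointers inside $G$ whose leaves spell out $f$. That tree is exactly what the Je\v{r}\'abek--Korten reduction constructs, so a correct adversary has to make real use of the bound on rounds.

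\subsubsection{Towards a Hardness-Preserving Adversary}

We measure how useful $G$ is to circuits by a guessing game. A \emph{predictor} names a location, learns the nonzero value stored there, names another location, and so on. It loses at its first miss. If $G$ is random and every predictor has exponentially small probability of making $k$ hits, then a circuit can find only a few of the nonzero values. Those values can be added to its description, and $f$ stays hard.

The minimax theorem gives a dichotomy for each $\NP$ query. Either the query has a distribution of certificates that is hard to predict, or some cheap weighted family of predictors gives a high score to every certificate. We call such a family a \emph{detector}. In the first case we declare the query true and later plant a random certificate for it. In the second case we declare it false and promise to evade the detector. This is an adaptive version of the duality between spread measures and fractional covers~\cite{Tal10,FKNP21}.

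\paragraph{A first attempt.}
Suppose that evading a detector means having score at most a threshold $\theta$. The union of many planted certificates may then have score far above $\theta$. Lowering the threshold for individual certificates leaves a gap: a query may have certificates that are too conspicuous to plant and yet appear in the union. Closing one such gap at a time costs a new scale for every query, and only $O(n/\log t)$ scales are available.

\paragraph{The key step.}
We instead require that every nonempty subset $Z$ of the planted entries has score at most $|Z|-\frac12$. A set that meets two certificates has slack at least $1$, which absorbs the predictors that hit both. The resulting class is preserved exactly, with high probability, under independent unions. One scale therefore serves a whole round, however many queries it contains. The idea of imposing a linear inequality on all substructures, so as to obtain closure under amalgamation, is borrowed from Hrushovski's constructions in model theory~\cite{Hru93}.

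\section{Preliminaries}

\subsection{Oracle Circuits}

The size of a circuit is its number of gates plus its number of wires. We use an encoding that lists all inputs, gates, and wires, so a circuit's size and number of inputs are at most its encoding length. The language $\SAT^O$ consists of the satisfiable $O$-oracle circuits, and it is complete for $\NP^O$. In $\searchSAT$ we must find a satisfying assignment of a satisfiable circuit.

Relative to $O$, a \emph{$\nu$-circuit} on $m$ inputs has Boolean gates, $O$ gates, and $\SAT^O$ gates. A $\SAT^O$ gate returns $0$ unless its input encodes a circuit with at most $\nu(m)$ inputs. By the usual count, there are absolute constants $\alpha\in(0,1)$ and $m_0\ge2$ such that, for $m\ge m_0$, the number of such circuits of size at most
\[
s_m:=\lfloor \alpha 2^m/m\rfloor
\]
is at most $2^{2^m/100}$. These circuits make only oracle queries of length less than $2^m$, including the queries made inside their $\SAT^O$ gates.

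\subsection{Rounds of \texorpdfstring{$\NP$}{NP} Queries}\label{sec:rounds}

A machine with $R$ rounds submits $R$ batches of $\SAT^O$ queries. It may also query $O$ directly and adaptively, before, between, and after the batches. We use the following information-theoretic model for it.

\begin{definition}
Fix $n$ and $t$, and let $G:\bits^n\to\bits^{2n}$ be unknown. A \emph{certificate} is a partial function $\sigma$ from $\bits^n$ to $\bits^{2n}$ with $|\dom\sigma|\le t$. A \emph{query} is a set of certificates, and it is \emph{true} if $G$ extends one of them. An \emph{$(R,t)$-algorithm} asks at most $t$ queries in each of $R$ rounds. The queries of each round are an arbitrary function of the earlier answers, and the output is an arbitrary function of all the answers.
\end{definition}

Fix a machine's input, and fix all of its oracle except for the part describing $G$. If the machine is clocked to time $t$ and $R$ rounds, then it is a $(2R+1,t)$-algorithm. To see this, note first that each $\SAT^O$ query is a query in the above sense, with one certificate for each accepting evaluation. Each of the $R+1$ phases of direct access is simulated by one more round. That round asks, for every $j\le t$, whether the $j$-th direct query of the phase receives the answer $1$.

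\subsection{Pseudorandomness Relative to an Oracle}

The next theorem is needed only for the upper bounds and for Corollary~\ref{cor:ma}.

\begin{theorem}[\cite{IW97,KvM02}]\label{thm:prg}
Let $O$ and $B$ be oracles and let $\varepsilon>0$. Suppose that a language in $\E^O$ requires $B$-oracle circuits of size $2^{\varepsilon m}$ for all large $m$. Then in time $\poly(s)$ with oracle $O$ one can list a multiset of $s$-bit strings with the following property. Every $B$-oracle circuit of size $s$ accepts a fraction of the list that is within $1/s$ of its acceptance probability.
\end{theorem}

\section{Bounded Rounds of Queries to a Sparse Function}\label{sec:query}

Throughout this section, fix integers $t\ge n\ge400$ and $R\ge1$ with
\begin{equation}\label{eq:range}
12(2R+1)\log t\le n .
\end{equation}
In particular $R\le t$. Put $K:=2t^3$, which is less than $2^n$.

A \emph{location} is a string in $\bits^n$. An \emph{atom} is a pair $(r,y)$ of a location and a nonzero string $y\in\bits^{2n}$. A \emph{configuration} $X$ is a set of atoms with distinct locations. It defines a function $G_X$ that sends $r$ to $y$ if $(r,y)\in X$, and sends all other locations to $0^{2n}$. The nonzero entries of a certificate $\sigma$ form a configuration, which we denote by $\sigma^+$.

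\subsection{Predictors}

\begin{definition}
A \emph{predictor} $P$ of length $|P|=k$, where $1\le k\le K$, is a deterministic rule that guesses $k$ distinct locations in turn. After each guess it is told a value, and its later guesses may depend on those values. To play it on a configuration $X$, we look up each guess in $X$. It \emph{wins on $X$} if all $k$ guesses lie in $\dom X$.

Put $\omega(k):=k!\,2^{-nk/2}$. A random configuration is \emph{$\eta$-hidden} if every predictor $P$ wins on it with probability at most $\eta\,\omega(|P|)$.
\end{definition}

A predictor that wins on $X$ also wins on every configuration containing $X$, and it makes the same guesses there.

We need to control predictors that move between several configurations $X_1,\dots,X_J$. For $a\in[J]^k$, play a length-$k$ predictor by looking up its $i$-th guess in $X_{a_i}$. It \emph{wins along $a$} if every lookup succeeds. It has a \emph{mixed win} if it wins along some nonconstant $a$. The first lemma is a direct product bound of the kind familiar for decision trees~\cite{NRS99,Sha03}.

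\begin{lemma}\label{lem:product}
Let $X_1,\dots,X_J$ be independent and $\eta$-hidden. Let $a\in[J]^k$, and let $k_j$ be the number of occurrences of $j$ in $a$. Any predictor of length $k$ wins along $a$ with probability at most $\prod_{j:\,k_j\ge1}\eta\,\omega(k_j)$.
\end{lemma}

\begin{proof}
Let $H$ be a configuration with $\Pr[H\subseteq X_j]>0$. Conditioned on $H\subseteq X_j$, let $v_j(H,l)$ be the best probability with which an adaptive strategy guesses $l$ distinct locations of $\dom X_j\setminus\dom H$ without a miss. Thus $v_j(H,0)=1$, and $v_j(\varnothing,l)\le\eta\,\omega(l)$ for $1\le l\le K$. For each $r\notin\dom H$ and $l\ge1$, one available strategy guesses $r$ and then plays optimally. Hence
\begin{equation}\label{eq:bellman}
\sum_y \Pr\bigl[(r,y)\in X_j \bigm| H\subseteq X_j\bigr]\;v_j\bigl(H\cup\{(r,y)\},\,l-1\bigr)\le v_j(H,l),
\end{equation}
where terms of probability zero are omitted.

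Now follow the play along $a$. Let $H_j$ be the set of atoms found so far in $X_j$, and let $l_j$ be the number of lookups in $X_j$ still to come. Define the potential to be $\prod_j v_j(H_j,l_j)$ if there has been no miss, and $0$ otherwise. Before the first miss, conditioning on the history is the same as conditioning on the events $H_j\subseteq X_j$. By independence, $X_j$ is then conditioned only on $H_j\subseteq X_j$. So~\eqref{eq:bellman} shows that the potential does not increase in expectation. It starts at $\prod_j v_j(\varnothing,k_j)$ and ends at the indicator of a win.
\end{proof}

The factorial in $\omega$ pays for the ways of interleaving the guesses.

\begin{lemma}\label{lem:mixed}
Let $X_1,\dots,X_J$ be independent and $\eta$-hidden, where $JK\eta\le1/2$. Any predictor $P$ has a mixed win with probability at most $2J^2K\eta^2\,\omega(|P|)$.
\end{lemma}

\begin{proof}
Let $k=|P|$, and fix counts $(k_j)$ of which exactly $u\ge2$ are positive. There are $k!/\prod_j k_j!$ sequences $a$ with these counts. By Lemma~\ref{lem:product}, their winning probabilities sum to at most
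\[
\frac{k!}{\prod_j k_j!}\cdot\eta^u\,2^{-nk/2}\prod_j k_j!=\eta^u\omega(k).
\]
The number of such count vectors is $\binom Ju\binom{k-1}{u-1}\le J^uK^{u-1}$. The total is therefore at most
\[
J\eta\,\omega(k)\sum_{u\ge2}(JK\eta)^{u-1}\le 2J^2K\eta^2\omega(k).\qedhere
\]
\end{proof}

\subsection{Detectors}

\begin{definition}
A \emph{detector} $\pi$ assigns a weight $\pi_P\ge0$ to every predictor. Its score on a configuration $X$, and its cost, are
\[
\pi(X):=\sum_{P\text{ wins on }X}\pi_P,
\qquad
\cost(\pi):=\sum_P\pi_P\,\omega(|P|).
\]
A configuration $X$ \emph{passes} $\pi$ if $\pi(Z)\le|Z|-\frac12$ for every nonempty $Z\subseteq X$.
\end{definition}

We use three immediate facts. Subsets of a passing configuration pass. If $\pi(X)\le1/2$, then $X$ passes $\pi$. Finally, if $X$ is $\eta$-hidden, then
\begin{equation}\label{eq:expect}
\mathbb{E}[\pi(X)]\le\eta\,\cost(\pi).
\end{equation}

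\begin{lemma}[Dichotomy]\label{lem:dichotomy}
Let $\mathcal C$ be a set of certificates and let $\eta>0$. At least one of the following holds.
\begin{enumerate}
\item There is a random $\sigma\in\mathcal C$ such that $\sigma^+$ is $\eta$-hidden.
\item There is a detector $\pi$ with $\cost(\pi)\le t/\eta$ such that no $\sigma\in\mathcal C$ has $\sigma^+$ passing $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\mathcal C$ is empty, take $\pi=0$. Otherwise consider the finite zero-sum game in which one player picks $\sigma\in\mathcal C$ and the other picks a predictor $P$. The second player receives $1/(\eta\,\omega(|P|))$ if $P$ wins on $\sigma^+$, and $0$ otherwise. If the value of the game is at most $1$, the first alternative holds.

If the value exceeds $1$, the minimax theorem gives a distribution $\lambda$ on predictors whose expected payoff exceeds $1$ against every $\sigma\in\mathcal C$. Put $\pi_P:=t\lambda_P/(\eta\,\omega(|P|))$. Then $\cost(\pi)=t/\eta$, and $\pi(\sigma^+)>t\ge|\sigma^+|$ for every $\sigma\in\mathcal C$. A set with positive score is nonempty, so $Z=\sigma^+$ violates the passing condition.
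\end{proof}

Given $X_1,\dots,X_J$, let $\mix(\pi)$ be the total weight of the predictors that have a mixed win.

\begin{lemma}[Closure under unions]\label{lem:closure}
Suppose that $X_1,\dots,X_J$ have disjoint domains, that each of them passes $\pi$, and that $\mix(\pi)\le1/2$. Then $\bigcup_jX_j$ passes $\pi$.
\end{lemma}

\begin{proof}
Let $Z$ be a nonempty subset of the union, and suppose it meets exactly $u$ of the $X_j$. If $u=1$, the required inequality is part of the hypothesis. Suppose $u\ge2$. A predictor that wins on $Z$ either wins on some $Z\cap X_j$ or has a mixed win. Therefore
\[
\pi(Z)\le\sum_j\pi(Z\cap X_j)+\mix(\pi)\le |Z|-\frac u2+\frac12\le|Z|-\frac12.\qedhere
\]
\end{proof}

\subsection{The Adversary}

\begin{theorem}\label{thm:adversary}
Assume~\eqref{eq:range}. For every $(R,t)$-algorithm $\mathcal A$ there is an output $z$ with the following property. For every nonzero $y\in\bits^{2n}$, there is a random configuration $X$ such that:
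\begin{enumerate}
\item with probability $1$, we have $|X|\le2t^3$, the string $y$ is in the range of $G_X$, and $\mathcal A$ outputs $z$ on $G_X$;
\item $X$ is $\frac14$-hidden.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $\Lambda:=t^6$, and set $\eta_i:=\Lambda^{i-2R-1}$ for $0\le i\le R$. These numbers increase with $i$. We will use
\begin{equation}\label{eq:eta}
\eta_0\ge2^{-n/2},\qquad \eta_R\le t^{-12},\qquad \eta_R^2/\eta_1=t^{-12}.
\end{equation}
The first inequality is~\eqref{eq:range}.

\medskip\noindent\textbf{Declaring the answers.}
We maintain a list of detectors, which is initially empty. A certificate $\sigma$ is \emph{admissible} at a given moment if $\sigma^+$ passes every detector then on the list. Process the rounds $i=1,\dots,R$ in order. The answers declared so far determine the queries of round $i$, which we treat as follows.
\begin{itemize}
\item Suppose some undeclared query $Q$ of this round has no distribution on its admissible certificates for which $\sigma^+$ is $\eta_i$-hidden. Declare $Q$ false. Apply Lemma~\ref{lem:dichotomy} to the admissible certificates of $Q$ with $\eta=\eta_i$, and add the resulting detector $\pi_Q$ to the list. Repeat as long as such a query exists.
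\item Declare all remaining queries of the round true. For each of them, record a distribution on its currently admissible certificates for which $\sigma^+$ is $\eta_i$-hidden.
\end{itemize}
At most $Rt\le t^2$ detectors are created, and a detector created in round $i$ has cost at most $t/\eta_i$. Let $z$ be the output of $\mathcal A$ on the declared answers. It does not depend on $y$.

\medskip\noindent\textbf{Sampling the function.}
For every query declared true, independently sample a certificate from its recorded distribution. Add one more independent certificate $\{(r,y)\}$ with $r$ uniform, and assign it to round $0$. A predictor of length one wins on this certificate with probability $2^{-n}$, and longer predictors never win on it. So it is $\eta_0$-hidden by~\eqref{eq:eta}.

Call the sampled certificates $\sigma_1,\dots,\sigma_J$, and put $X_j:=\sigma_j^+$. Here $J\le2t^2$, and every $X_j$ is $\eta_R$-hidden. We bound the probabilities of three bad events.

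\begin{enumerate}
\item[(B1)] \emph{For some $j\ne j'$, the sets $\dom X_j$ and $\dom\sigma_{j'}$ intersect.}

After fixing $\sigma_{j'}$, each of its at most $t$ locations is a predictor of length one for $X_j$. So this event has probability at most $J^2t\,\eta_R\le4t^{-7}$.

\item[(B2)] \emph{We have $\pi(X_j)>1/2$ for some $j$ and some detector $\pi$ created in a later round than the round of $\sigma_j$.}

If the two rounds are $i'<i$, then~\eqref{eq:expect} gives $\mathbb{E}[\pi(X_j)]\le\eta_{i'}\,t/\eta_i\le t/\Lambda$. By Markov's inequality and a union bound, this event has probability at most $J\cdot t^2\cdot 2t/\Lambda\le4/t$.

\item[(B3)] \emph{We have $\mix(\pi)>1/2$ for some detector $\pi$ on the list.}

Since $JK\eta_R\le4t^{-7}$, Lemma~\ref{lem:mixed} applies. It gives
\[
\mathbb{E}[\mix(\pi)]\le2J^2K\eta_R^2\cdot t/\eta_1\le16t^8\cdot t^{-12}.
\]
So this event has probability at most $t^2\cdot32t^{-4}=32/t^2$.
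\end{enumerate}
The three bounds sum to less than $1/2$. Let $X$ be the union $\bigcup_jX_j$, conditioned on none of the bad events occurring.

\medskip\noindent\textbf{The declared answers are correct.}
Because (B1) does not occur, $X$ is a configuration, and $G_X$ extends every $\sigma_j$, including its zero entries. Thus every query declared true is true, and $y$ is in the range of $G_X$. Also $|X|\le Jt\le2t^3$.

Every $X_j$ passes every detector on the final list. For detectors created no later than the round of $\sigma_j$, this holds by admissibility. For later detectors, it holds because (B2) does not occur. As (B3) does not occur either, Lemma~\ref{lem:closure} shows that $X$ passes every detector on the list.

Suppose that a query $Q$ declared false had a certificate $\sigma$ extended by $G_X$. Then $\sigma^+\subseteq X$, so $\sigma^+$ passes every detector on the final list. In particular, $\sigma$ was admissible when $Q$ was declared false, and $\sigma^+$ passes $\pi_Q$. This contradicts the choice of $\pi_Q$.

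Hence all declared answers are correct for $G_X$. By induction on the rounds, $\mathcal A$ asks exactly the queries that we processed, and it outputs $z$.

\medskip\noindent\textbf{The function is hidden.}
A predictor of length $k$ that wins on $X$ either wins on some $X_j$ or has a mixed win. Conditioning increases probabilities by a factor of at most $2$. So it wins with probability at most
\[
2\bigl(J\eta_R+2J^2K\eta_R^2\bigr)\,\omega(k)\le2\bigl(2t^{-10}+16t^{-17}\bigr)\,\omega(k)\le\omega(k)/4.\qedhere
\]
\end{proof}

\section{The Oracle}

Both lower bounds from the introduction follow from the next theorem.

\begin{theorem}\label{thm:oracle}
Let $\nu:\mathbb N\to\mathbb N$ be nondecreasing. There is an oracle $O$ with the following two properties.
\begin{enumerate}
\item Some language in $\E^O$ has no $\nu$-circuit of size at most $s_m$ at any length $m\ge m_0$.
\item Let $t(n)\ge n$ and $R(n)$ be computable integer-valued functions such that
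\begin{equation}\label{eq:condition}
100\,(R(n)+1)\log t(n)+4\,\nu\bigl(\lfloor5\log t(n)\rfloor\bigr)\le n
\end{equation}
for infinitely many $n$. Every algorithm for $\Avoid$ or $\searchSAT$ with time $t(n)$ and $R(n)$ rounds fails, for infinitely many $n$, on an $O$-oracle circuit with $n$ inputs and size $O(n^2)$.
\end{enumerate}
\end{theorem}

\subsection{The Hard Function}\label{sec:hard}

The oracle encodes functions $f_m:\bits^m\to\bits$ and $G_n:\bits^n\to\bits^{2n}$. The bit $f_m(x)$ is stored at the string $0x1^{2^m}$, so the language defined by the $f_m$ is in $\E^O$. For $n\ge400$, the $j$-th bit of $G_n(r)$ is stored at $1r\langle j\rangle$, where $\langle j\rangle$ is written with $n$ bits. All other oracle bits are zero.

Let $\Gamma_n$ be the oracle circuit of size $O(n^2)$ that computes $G_n$. It is our $\Avoid$ instance. Our $\searchSAT$ instance is the circuit that accepts $r$ if and only if $\Gamma_n(r)\ne0^{2n}$.

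A circuit of size at most $s_m$ cannot query $f_{m'}$ for $m'\ge m$, and it cannot query $G_n$ for $n\ge2^m$. We now choose all the $f_m$, before choosing any $G_n$.

Give an atom with an $n$-bit location the \emph{weight} $4n$. This is the length of its prefix-free encoding $1^{n-1}0\,r\,y$. A finite set $Z$ of atoms with distinct locations, possibly of different lengths, defines all the $G_n$ by making them zero outside $Z$. The number of such sets of total weight at most $2^m/2$ is at most $2^{2^m/2+1}$.

Choose $f_m$ arbitrarily for $m<m_0$. For $m\ge m_0$, suppose the earlier $f_{m'}$ have been chosen. Let $\mathcal F_m$ be the set of functions on $m$ bits that are computed by a $\nu$-circuit of size at most $s_m$, when the $G_n$ are defined by some $Z$ of weight at most $2^m/2$. Then
\[
|\mathcal F_m|\le 2^{2^m/100}\cdot2^{2^m/2+1}<2^{2^m}.
\]
Choose any $f_m\notin\mathcal F_m$.

The \emph{full evaluation} of a $\nu$-circuit on $m$ inputs runs through all $2^m$ inputs in order, and evaluates each $\SAT^O$ gate by trying all assignments. For a circuit of size at most $s_m$, it makes at most
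\[
q_m:=2^{3m+\nu(m)}
\]
oracle reads. The circuit \emph{touches} an atom $(r,y)$ if its full evaluation reads some bit of the value stored at $r$. Deleting all untouched atoms does not change the full evaluation. We obtain the following criterion.

\begin{lemma}\label{lem:criterion}
Let $m\ge m_0$. If the atoms touched by a $\nu$-circuit of size at most $s_m$ have total weight at most $2^m/2$, then the circuit does not compute $f_m$.
\end{lemma}

Hidden configurations are rarely touched in many places.

\begin{lemma}\label{lem:touch}
Let $t\ge n\ge400$ satisfy $80\log t+4\nu(\lfloor5\log t\rfloor)\le n$. Fix all of the oracle except $G_n$, and let $G_n=G_X$ for a $\frac14$-hidden configuration $X$ with at most $K=2t^3$ atoms. With probability at least $3/4$, the following holds for every $m\ge m_0$ with $n\le2^m\le t^5$. Every $\nu$-circuit on $m$ inputs of size at most $s_m$ touches fewer than $2^m/(20n)$ atoms of $X$.
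\end{lemma}

\begin{proof}
Fix $m$, and put $k:=\lceil2^m/(20n)\rceil$. We must show that no circuit touches $k$ atoms. If $k>K$, this is automatic, so assume $k\le K$.

For a circuit $C$ and times $1\le i_1<\dots<i_k\le q_m$, define a predictor as follows. It simulates the full evaluation of $C$. At read number $i_j$, it guesses the location being read and remembers the value it is told. It answers reads of already guessed locations from memory, and it treats $G_n$ as zero everywhere else. If the simulation does not supply a new location at one of the prescribed times, it makes its remaining guesses arbitrarily.

Suppose $C$ touches at least $k$ atoms of $X$. Let $i_1,\dots,i_k$ be the times at which the first $k$ of them are first read. The corresponding simulation agrees with the true evaluation through time $i_k$, so this predictor wins.

There are at most $2^{2^m/100}q_m^k$ such predictors. Each wins with probability at most $\frac14(k2^{-n/2})^k$. Since $k\le2^m$ and $m\le\lfloor5\log t\rfloor$, the hypothesis gives
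\[
q_mk\le2^{4m+\nu(m)}\le2^{n/4}.
\]
Since $nk/4\ge2^m/80$, the probability that some predictor wins is at most
\[
\tfrac14\,2^{2^m/100-nk/4}\le\tfrac14\,2^{-2^m/400}.
\]
Summing over all $m$ with $2^m\ge n\ge400$ gives at most $1/4$.
\end{proof}

\subsection{The Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Fix the functions $f_m$ from Section~\ref{sec:hard}. A \emph{requirement} consists of a machine, one of the two problems, and computable bounds $t,R$ that satisfy~\eqref{eq:condition} infinitely often. We clock the machine so that it obeys these bounds under every oracle. There are countably many requirements, and we list them so that each appears infinitely often.

Initially every $G_n$ is zero. At stage $i$, choose a length $n_i\ge400$ that satisfies~\eqref{eq:condition} for the current requirement, and put $t_i:=t(n_i)$. For $i>1$, also require $n_i>t_{i-1}^5$. Only $G_{n_i}$ is changed at this stage.

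On our instance of length $n_i$, the machine is a $(2R(n_i)+1,t_i)$-algorithm, by Section~\ref{sec:rounds}. Condition~\eqref{eq:condition} implies $12(4R(n_i)+3)\log t_i\le n_i$, so Theorem~\ref{thm:adversary} applies and gives an output $z$. Condition~\eqref{eq:condition} also implies the hypothesis of Lemma~\ref{lem:touch}.
\begin{itemize}
\item For $\Avoid$, take $y=z$ if $z$ is a nonzero $2n_i$-bit string, and take any nonzero $y$ otherwise. The algorithm then fails on every $X$ in the support. Its output is either $y$, or $0^{2n_i}$, or a malformed string. The string $0^{2n_i}$ is in the range because $|X|<2^{n_i}$.
\item For $\searchSAT$, take any nonzero $y$. The instance is then satisfiable. The algorithm succeeds only if $z\in\dom X$. Guessing $z$ is a predictor of length one, so this has probability at most $1/4$.
\end{itemize}
In either case there is a configuration $X_i$ on which the algorithm fails and for which the conclusion of Lemma~\ref{lem:touch} holds. Set $G_{n_i}:=G_{X_i}$. Later stages change only strings of length greater than $t_i^5$. They affect neither this run of the machine nor the circuits considered in Lemma~\ref{lem:touch}. This proves the second property.

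For the first property, fix $m\ge m_0$ and a $\nu$-circuit of size at most $s_m$. We bound the weight of the atoms it touches by dividing the stages into three groups.
\begin{itemize}
\item Stages with $n_i>2^m$ contribute nothing, because the circuit cannot query them.
\item At most one stage has $n_i\le2^m\le t_i^5$. By Lemma~\ref{lem:touch}, it contributes weight less than $4n_i\cdot2^m/(20n_i)=2^m/5$.
\item For a stage with $t_i^5<2^m$, all of $X_i$ has weight at most $8n_it_i^3\le8t_i^4$. These bounds at least double from each stage to the next. If $i$ is the last such stage, their sum is therefore at most $16t_i^4\le16\cdot2^m/t_i\le2^m/25$.
\end{itemize}
The total is less than $2^m/2$. By Lemma~\ref{lem:criterion}, the circuit does not compute $f_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:oracle} with $\nu=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}, item 1]
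Apply Theorem~\ref{thm:oracle} with the given $\nu$. Consider a polynomial-time algorithm with $o(n/\log n)$ rounds. For some integer $c\ge1$ and all large $n$, it obeys the bounds
\[
t(n)=n^c,\qquad R(n)=\lfloor n/(300c\log n)\rfloor
\]
on our instances. Since $\nu(\lfloor5c\log n\rfloor)=n^{o(1)}$, condition~\eqref{eq:condition} holds for all large $n$. So the algorithm fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ma}]
An algorithm with a promise oracle must be correct however queries outside the promise are answered. We may take each $\prMA^O$ query to be an oracle circuit $V(w,\rho)$. On yes-instances, some $w$ is accepted for every $\rho$. On no-instances, every $w$ is accepted for at most half of the $\rho$.

Apply Theorem~\ref{thm:prg} with $B=O$. Replace the query by the $\NP^O$ query asking whether some $w$ is accepted for every $\rho$ on the pseudorandom list. This gives the correct answer on the promise, preserves the number of rounds, and has polynomial overhead. The resulting algorithm contradicts Theorem~\ref{thm:main}.
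\end{proof}

\subsection{Matching Upper Bounds}

The arguments in this subsection are known. We include them to show that our bounds are tight.

Let $b\ge1$. A satisfying assignment can be found $b$ bits at a time, by asking in parallel about all $2^b$ extensions of the current prefix. So $\searchSAT$ takes $\lceil n/b\rceil$ rounds and time $2^b\poly(n)$ on circuits of polynomial size. This matches Theorem~\ref{thm:main} up to a constant factor.

Given a truth table of polynomial length and sufficient hardness, the Je\v{r}\'abek--Korten reduction performs $O(\log n)$ stages of parallel preimage searches; see the proof of~\cite[Theorem~3.1]{RW26}. The reduction relativizes. Under our oracle, it therefore solves $\Avoid$ on circuits of polynomial size with $O(\lceil n/b\rceil\log n)$ rounds and time $2^b\poly(n)$.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}, item 2, following~\cite{KvM02}]
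We may assume $\varepsilon<1$. In a circuit of size $2^{\varepsilon m}$, every $\SAT^O$ gate receives an instance with at most $2^{\varepsilon m}$ variables. Hence Theorem~\ref{thm:prg} applies with $B$ the join of $O$ and $\SAT^O$.

For $\Avoid$, at least half of all strings lie outside the range, and a small $B$-oracle circuit recognizes them. Some string on the pseudorandom list is therefore a solution. One round of queries finds it.

For $\searchSAT$, a random Valiant--Vazirani constraint~\cite{VV86} leaves exactly one satisfying assignment with probability $\Omega(1/n)$. A small $B$-oracle circuit recognizes this event, so it occurs for some constraint on the list. In one round, ask for every listed constraint and every $j$ whether some surviving assignment has $j$-th bit equal to $1$. This gives one candidate per constraint, and we check the candidates directly.
\end{proof}

\section{Discussion}

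Our adversary depends on the fact that a function can hide a few values at unpredictable locations. A low-degree extension of that function differs from zero almost everywhere, so the predictor game no longer describes what a circuit can learn. Since the Merlin--Arthur lower bounds themselves use arithmetization, the most useful strengthening of our result would be the following.

\begin{question}
Does Theorem~\ref{thm:main} remain true when both the algorithm and the circuits can query a low-degree extension of the oracle?
\end{question}

The determinism of the algorithm is also essential to the proof, because we fix the answers to all of its queries in advance. Randomness solves both problems in at most one round, but the resulting outputs are not canonical. Circuit lower bounds require canonical outputs.

\begin{question}
Does a hard truth table give a relativizing \emph{pseudodeterministic} algorithm for $\Avoid$ with $n^{o(1)}$ rounds of $\NP$ queries?
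\end{question}

\end{document}
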